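\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GR}{\Gamma_{\mathbb R}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}

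\begin{document}

\title{Components of the real prime graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the prime graph defined by the orders of the real elements of a finite group. We show that it has at most four connected components when the group is solvable, which settles a problem stated by Giorgi. For an arbitrary finite group there are at most six components, and at most four unless $\mathrm J_4$ or $E_8(q)$ is a composition factor. As a consequence, if all real elements of a finite group have prime power order, then their orders involve at most four primes. All of these bounds are attained.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite, apart from some algebraic groups used to describe groups of Lie type. An element of a group $G$ is \emph{real} when it is conjugate to its inverse. The \emph{prime graph} $\Gamma(G)$ has the prime divisors of $|G|$ as vertices, and distinct primes $p,r$ are adjacent when $G$ has an element of order $pr$. Using only real elements gives the \emph{real prime graph} $\GR(G)$. Its vertices are the primes that occur as orders of real elements, and $p,r$ are adjacent when $G$ has a real element of order $pr$. A \emph{coclique} is a set of pairwise non-adjacent vertices.

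By the theorem of Gruenberg and Kegel, $\Gamma(G)$ has at most two connected components if $G$ is solvable. By the work of Williams \cite{W} and Kondrat'ev \cite{K}, it has at most six in general. These bounds do not pass to $\GR(G)$, which can have far fewer edges. Dolfi, Gluck and Navarro \cite{DGN} described the solvable groups for which $2$ is an isolated vertex of $\GR(G)$. Building on their work, Giorgi \cite[Theorem B]{G} found solvable groups whose real prime graphs have three and four components, and he left open the problem of finding the least upper bound for the number of components. As far as we know, no upper bound has been available, even for solvable groups. Our first theorem solves this problem.

\begin{thmA}
If $G$ is solvable, then every coclique of $\GR(G)$ containing $2$ has at most four vertices. In particular, $\GR(G)$ has at most four connected components. If it has more than two, then the Sylow $2$-subgroups of $G$ are cyclic or generalized quaternion.
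\end{thmA}

Giorgi's examples show that four is best possible. Lucido \cite{L} observed that the ordinary prime graph of a solvable group has no coclique of size three. For the real prime graph there is no bound at all on cocliques that avoid the prime $2$.

\begin{ex}
Choose distinct primes $p_1,\dots,p_n$ with $p_i\equiv1\pmod{2^i}$. Let $G=(C_{p_1}\times\dots\times C_{p_n})\rtimes\langle a\rangle$, where $a$ has order $2^n$ and induces an automorphism of order $2^i$ on $C_{p_i}$. Then $a^k$ inverts $C_{p_i}$ exactly when the $2$-part of $k$ is $2^{i-1}$. Hence $\{p_1,\dots,p_n\}$ is a coclique of $\GR(G)$.
\end{ex}

Our second theorem removes the solvability hypothesis. We write $\Sol(G)$ for the solvable radical of $G$.

\begin{thmB}
For every finite group $G$, the graph $\GR(G)$ has at most six connected components. Moreover, the following hold.
\begin{enumerate}
\item[$(1)$] If there are at least five components, then $G/\Sol(G)$ is almost simple with socle $\mathrm J_4$ or $E_8(q)$.
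\item[$(2)$] If there are six components, then $G/\Sol(G)\cong\mathrm J_4$.
\end{enumerate}
\end{thmB}

The groups $E_8(4)$ and $\mathrm J_4$ have five and six components, respectively. Here too we prove a stronger statement about cocliques containing $2$; see Theorem \ref{th:coclique}. The reduction to simple groups, Proposition \ref{prop:structure}, is a real counterpart of the Gruenberg--Kegel theorem and of its extension by Vasil'ev \cite{V}.

Higman \cite{H} proved that if all elements of a solvable group have prime power order, then the group order has at most two prime divisors. Suppose instead that $G=\OO^{2'}(G)$ is solvable and that only its real elements are required to have prime power order. Giorgi \cite{G} showed that Higman's bound still holds if $\OO_2(G)>1$, but that $|G|$ can have four prime divisors if $\OO_2(G)=1$. He asked how far this number can be increased. Our last theorem shows that it cannot be increased.

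\begin{thmC}
If every real element of a finite group $G$ has prime power order, then at most four primes divide the orders of the real elements of $G$. If $G$ is also solvable, then $|\OO^{2'}(G)|$ has at most four prime divisors.
\end{thmC}

The main step towards Theorem A is Theorem \ref{th:odd}: if an involution acting on a group of odd order inverts only elements of prime power order, then these orders involve at most three primes. Theorem A does not depend on the classification of finite simple groups. The results on non-solvable groups do.

\section{Real elements}

We write $\pi(G)$ for the set of prime divisors of $|G|$, and
\[
\sigma(G)=\{p : p \text{ is an odd vertex of } \GR(G) \text{ not adjacent to } 2\}.
\]
If $|G|$ is odd, then $\GR(G)$ is empty. Otherwise $2$ is a vertex, and every component not containing $2$ lies in $\sigma(G)$. All modules are finite-dimensional.

The first lemma is standard; see \cite[Lemma 2.1]{T}, and \cite[Lemma 2.2]{GNT} for part (2).

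\begin{lem}\label{lem:lift}
Let $N\unlhd G$.
\begin{enumerate}
\item[$(1)$] Powers of real elements are real, and each real element is inverted by a $2$-element.
\item[$(2)$] If $Nx$ is real in $G/N$, and $|N|$ or the order of $Nx$ is odd, then the coset $Nx$ contains a real element of $G$.
\end{enumerate}
\end{lem}

Taking $p$-parts in (2), we see that for odd $p$ a real $p$-element of $G/N$ lifts to a real $p$-element of $G$.

Non-adjacency to $2$ keeps real elements out of the centralizers of involutions. This device is used in \cite{DGN} when $2$ is isolated, and in \cite[Lemma 3.1]{T} for real class sizes. We need it one prime at a time.

\begin{lem}\label{lem:centralizer}
An odd prime $p$ is adjacent to $2$ in $\GR(G)$ if and only if some real element of order $p$ has a centralizer of even order. Consequently, if $p\in\sigma(G)$, then each real element of order $p$ has a centralizer of odd order and is inverted by an involution.
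\end{lem}

\begin{proof}
If $y$ is real of order $2p$, then $y^2$ is real of order $p$ and commutes with the involution $y^p$. Conversely, let $x$ be real of order $p$ with $|\CC_G(x)|$ even. Let $T$ be a Sylow $2$-subgroup of $\{g\in G: x^g=x^{\pm1}\}$. Then $\CC_T(x)$ is a nontrivial subgroup of index $2$ in $T$, so it contains an involution $z\in\ZZ(T)$. Every element of $T\setminus\CC_T(x)$ inverts $xz$, which has order $2p$.

For the last claim, note that the square of a $2$-element inverting $x$ lies in $\CC_G(x)$.
\end{proof}

The next lemma extends \cite[Lemma 2.2]{DGN} and \cite[Lemma 2.3]{G}. It will often be used without comment.

\begin{lem}\label{lem:section}
If $X$ is a section of $G$, then $\GR(X)$ is a subgraph of $\GR(G)$. In particular, a prime of $\sigma(G)$ that is a vertex of $\GR(X)$ belongs to $\sigma(X)$.
\end{lem}

\begin{proof}
This is clear for subgroups, so let $X=G/N$. Lemma \ref{lem:lift} deals with the odd vertices and the edges between them. Suppose that $G/N$ has a real element of order $2p$, with $p$ an odd prime. Let $P$ be a Sylow $2$-subgroup of $N$. By the Frattini argument we may replace $G$ by $\NN_G(P)$, and so assume $P\unlhd G$.

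As $|N/P|$ is odd, Lemma \ref{lem:lift} gives a real element of order $2p$ in $G/P$. Its square is $Px$ for some real element $x\in G$ of order $p$. By coprime action, $\CC_{G/P}(Px)=\CC_G(x)P/P$. Thus $|\CC_G(x)|$ is even, and Lemma \ref{lem:centralizer} applies.
\end{proof}

Now let a group $\langle t\rangle$ of order $2$ act, possibly trivially, on a group $N$ of odd order. Put
\[
I(N)=\{x\in N: x^t=x^{-1}\},
\]
and let $\pi_t(N)$ be the set of primes that are orders of elements of $I(N)$. Note that $I(N)$ is closed under taking powers.

\begin{lem}\label{lem:coprime}
With this notation, the following hold.
\begin{enumerate}
\item[$(1)$] The set $I(N)$ generates $[N,t]$. In particular, $I(N)=\{1\}$ if and only if $t$ centralizes $N$.
\item[$(2)$] If $M\unlhd N$ is $t$-invariant, then $I(N)$ maps onto $I(N/M)$, and $\pi_t(N)=\pi_t(M)\cup\pi_t(N/M)$.
\item[$(3)$] For every set of primes $\rho$, there is a $t$-invariant Hall $\rho$-subgroup $H$ of $N$, and $\pi_t(H)=\pi_t(N)\cap\rho$.
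\end{enumerate}
\end{lem}

\begin{proof}
Each commutator $[x,t]=x^{-1}x^t$ lies in $I(N)$. If $x\in I(N)$, then $x$ is a power of $[x,t]=x^{-2}$. This gives (1), and the same observations in $N/M$ give (2).

The group $N$ is solvable by the Feit--Thompson theorem. By coprime action \cite[Section 8.2]{KS}, $t$-invariant Hall $\rho$-subgroups exist, they are conjugate under $\CC_N(t)$, and every $t$-invariant $\rho$-subgroup lies in one of them. This gives (3).
\end{proof}

We need the following case of a well-known theorem of Hall--Higman type; see \cite{S} or \cite[(36.2)]{A}.

\begin{lem}\label{lem:shult}
Let $p,r$ be distinct odd primes, and let $\langle x\rangle$ be a group of order $p$ acting nontrivially on an $r$-group $M$. If $U$ is a faithful module for $M\rtimes\langle x\rangle$ over a field of characteristic different from $p$ and $r$, then $\CC_U(x)\ne0$.
\end{lem}

The remaining three lemmas concern simple groups and are used only in Section 4. We write $\mathbb M$ for the Monster.

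\begin{lem}\label{lem:FGS}
\emph{(\cite[Lemma 12.1]{FGS}).} Every non-abelian simple group $S$ has a conjugacy class of involutions that is invariant under $\Aut(S)$.
\end{lem}

The next statement is read from the $2$-independence numbers tabulated by Vasil'ev and Vdovin \cite{VV}; see also \cite{VV2}.

\begin{lem}\label{lem:VV}
Let $S$ be a non-abelian simple group such that $\Gamma(S)$ has a coclique of size $k\ge5$ containing $2$. Then either $S\cong\mathrm J_4$ and $k\le6$, or $k=5$ and $S$ is $\mathbb M$, $E_8(q)$, or $E_7(2^f)$.
\end{lem}

\begin{lem}\label{lem:TZ}
\emph{(\cite[Proposition 3.1]{TZ}).} Let $\mathcal G$ be a simply connected simple algebraic group of type $A_1$, $B_n$, $C_n$, $D_{2n}$, $G_2$, $F_4$, $E_7$ or $E_8$, with a Steinberg endomorphism $F$. Then every semisimple element of $\mathcal G^F$ is real in $\mathcal G^F$.
\end{lem}

\section{Proof of Theorem A}

Up to the end of the proof of Theorem \ref{th:odd}, a group $\langle t\rangle$ of order $2$ acts on a group $N$ of odd order, and $N\langle t\rangle$ denotes the semidirect product. We say that $N$ satisfies $(\mathrm P)$ if every element of $I(N)$ has prime power order. By Lemma \ref{lem:coprime}(2), this property passes to $t$-invariant sections.

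\begin{lem}\label{lem:minimal}
Suppose that $N>1$ and that $\pi_t(H)\ne\pi_t(N)$ for every proper $t$-invariant subgroup $H$. Then $N=M\langle x\rangle$, where $x\in I(N)$ has prime order $p$, the subgroup $M$ is a normal $p$-complement, and
\[
\pi(M)=\pi_t(M)=\pi_t(N)\setminus\{p\}.
\]
\end{lem}

\begin{proof}
Parts (1) and (3) of Lemma \ref{lem:coprime} give $N=[N,t]$ and $\pi(N)=\pi_t(N)$. Hence $t$ inverts the nontrivial group $N/N'$. Choose a subgroup $N_0\ge N'$ of prime index $p$ in $N$, and let $M$ be a $t$-invariant Hall $p'$-subgroup of $N$. Then $M\le N_0$ and $\pi_t(M)=\pi_t(N)\setminus\{p\}$.

By the Frattini argument, the $t$-invariant subgroup $\NN_N(M)$ maps onto $N/N_0$. Thus $\pi_t(\NN_N(M))=\pi_t(N)$, and so $M\unlhd N$. Finally, take $x\in I(N)$ of order $p$. Then $\pi_t(M\langle x\rangle)=\pi_t(N)$, so $N=M\langle x\rangle$.
\end{proof}

Lemma \ref{lem:shult} enters through the next result. It plays a similar role in Giorgi's proof of \cite[Theorem A]{G}.

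\begin{lem}\label{lem:one}
Suppose that $N$ satisfies $(\mathrm P)$. Let $U\ne0$ be an $N$-module over a field of characteristic $0$ or $2$ such that $\CC_U(y)=0$ for all $1\ne y\in I(N)$. Then $|\pi_t(N)|\le1$.
\end{lem}

\begin{proof}
Assume not, and replace $N$ by a $t$-invariant subgroup minimal subject to $|\pi_t(N)|\ge2$. Write $N=M\langle x\rangle$ as in Lemma \ref{lem:minimal}. By minimality, $\pi(M)=\pi_t(M)$ consists of a single prime. Since $\CC_U(x)=0$, Lemma \ref{lem:shult} applied to $N/\CC_N(U)$ shows that $[M,x]$ acts trivially on $U$.

Both $[M,x]$ and $\CC_M(x)$ are $t$-invariant, and their product is $M$. If $1\ne y\in I(\CC_M(x))$, then $xy\in I(N)$ violates $(\mathrm P)$. So $t$ centralizes $\CC_M(x)$. As $t$ does not centralize $M$, it inverts a nontrivial element of $[M,x]$. This element acts trivially on $U$, contrary to the hypothesis.
\end{proof}

The following proposition is the central step of the proof.

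\begin{prop}\label{prop:two}
Suppose that $N$ satisfies $(\mathrm P)$. Let $V$ be a complex $N\langle t\rangle$-module on which $t$ acts nontrivially. If $t$ centralizes $\CC_V(y)$ for all $1\ne y\in I(N)$, then $|\pi_t(N)|\le2$.
\end{prop}

\begin{proof}
Assume not. Replace $N$ by a $t$-invariant subgroup minimal subject to $|\pi_t(N)|\ge3$, and then replace $V$ by an irreducible summand on which $t$ acts nontrivially. Let $\chi$ be the character of $V$. By Lemma \ref{lem:minimal}, $N=M\langle x\rangle$, where $x\in I(N)$ has prime order $p$, $M$ is a normal $p$-complement, and $|\pi_t(M)|\ge2$.

\medskip
(1) \emph{If $1\ne y\in I(N)$ and $W\le V$ is $\langle y,t\rangle$-invariant, then $\tr(t|_W)=\dim\CC_W(y)$.}

Since $y$ has odd order, each eigenvalue $\lambda\ne1$ of $y$ differs from $\lambda^{-1}$, and $t$ interchanges the corresponding eigenspaces. These contribute nothing to the trace. On $\CC_W(y)$, the element $t$ acts trivially by hypothesis.

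\medskip
(2) \emph{$V$ is irreducible as an $M$-module.}

Let $W$ be an irreducible $M$-submodule of $V$, and suppose that $Wt\ne W$. Then $U=W\oplus Wt$ is an $M\langle t\rangle$-module on which $t$ has trace zero. By (1), $\CC_U(y)=0$ for all $1\ne y\in I(M)$. This contradicts Lemma \ref{lem:one}, because $|\pi_t(M)|\ge2$.

Hence $t$ lies in the kernel of the action of $N\langle t\rangle$ on the set of irreducible $M$-submodules of $V$. This kernel also contains $M$ and $[x,t]=x^{-2}$, so it is the whole group. As $V$ is irreducible, $W=V$.

\medskip
(3) \emph{Put $u=\chi(t)/\chi(1)$. Then $\chi(y)=u^2\chi(1)$ for all $1\ne y\in\langle x\rangle$.}

The element $b=ty$ is an involution, conjugate to $t$ in the dihedral group $\langle x,t\rangle$. Let $m\in M$. The product $t^mb$ lies in $My$ and is inverted by $t^m$. Thus it is conjugate to an element of $I(N)$, and so it has prime power order. Since it lies in $My$, this order is $p$. By Sylow's theorem, $t^mb$ is $M$-conjugate to an element of $\langle x\rangle\cap My=\{y\}$. Therefore $\chi(t^mb)=\chi(y)$ for every $m\in M$.

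The element $|M|^{-1}\sum_{m\in M}t^m$ of the group algebra commutes with $M$. By (2) and Schur's lemma it acts on $V$ as a scalar, and taking traces shows that this scalar is $u$. Hence
\[
\chi(y)=\frac1{|M|}\sum_{m\in M}\chi(t^mb)=u\chi(b)=u\chi(t)=u^2\chi(1).
\]

\medskip
(4) \emph{Conclusion.} By (1) and (3),
\[
u=\frac{\dim\CC_V(x)}{\chi(1)}=\frac1{p\chi(1)}\sum_{y\in\langle x\rangle}\chi(y)=\frac{1+(p-1)u^2}{p}.
\]
Equivalently, $(u-1)\bigl((p-1)u-1\bigr)=0$. Since $t$ acts nontrivially, $u\ne1$. So $\chi(1)=(p-1)\chi(t)$ is even. But $\chi(1)$ divides the odd number $|M|$ by (2), a contradiction.
\end{proof}

\begin{thm}\label{th:odd}
If $N$ satisfies $(\mathrm P)$, then $|\pi_t(N)|\le3$. For arbitrary $N$ of odd order, any four primes in $\pi_t(N)$ include two whose product is the order of an element of $I(N)$.
\end{thm}

\begin{proof}
The second assertion follows by applying the first to a $t$-invariant Hall subgroup for the four primes.

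Let $N$ be a counterexample of least order to the first assertion. Let $V\le N$ be a minimal normal subgroup of $N\langle t\rangle$, so that $V$ is an elementary abelian $s$-group for some prime $s$. Since $|\pi_t(N/V)|\le3$, Lemma \ref{lem:coprime}(2) shows that $t$ acts nontrivially on $V$. Let $H$ be a $t$-invariant Hall $s'$-subgroup of $N$. Then $|\pi_t(H)|\ge3$.

Let $1\ne y\in I(H)$. By $(\mathrm P)$, the element $t$ inverts no nontrivial element of the $t$-invariant subgroup $\CC_V(y)$. Hence $\CC_V(y)=\CC_V(\langle y,t\rangle)$.

As $s$ does not divide $|H\langle t\rangle|$, the Brauer character of the $\mathbb F_s[H\langle t\rangle]$-module $V$ is the character of a complex module $\widehat V$. Every subgroup of $H\langle t\rangle$ has fixed spaces of equal dimension on $V$ and $\widehat V$. Thus $H$ and $\widehat V$ satisfy the hypotheses of Proposition \ref{prop:two}, which gives $|\pi_t(H)|\le2$. This is a contradiction.
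\end{proof}

We now return to the real prime graph. The next three results do not assume that $G$ is solvable.

\begin{lem}\label{lem:rankone}
If a Sylow $2$-subgroup of $G$ has a unique involution $t$, then $\sigma(G)\subseteq\pi_t(\OO_{2'}(G))$, and every coclique contained in $\sigma(G)$ has at most three vertices.
\end{lem}

\begin{proof}
Put $N=\OO_{2'}(G)$. The Sylow $2$-subgroups of $G$ are cyclic or generalized quaternion. So $Nt$ is central in $G/N$, by Burnside's transfer theorem or the Brauer--Suzuki theorem \cite{BS}. Let $p\in\sigma(G)$. All involutions of $G$ are conjugate, so by Lemma \ref{lem:centralizer} some element $x$ of order $p$ is inverted by $t$. Then $x^{-2}=[x,t]\in N$, and so $p\in\pi_t(N)$. The last claim follows from Theorem \ref{th:odd}.
\end{proof}

\begin{lem}\label{lem:abelian}
Let $p\in\sigma(G)$. If an elementary abelian normal $p$-subgroup $V$ contains a nontrivial real element of $G$, then a Sylow $2$-subgroup of $G$ has a unique involution.
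\end{lem}

\begin{proof}
By Lemma \ref{lem:centralizer}, there is an involution $t$ such that the subgroup $W=\{v\in V:v^t=v^{-1}\}$ is nontrivial. Suppose that a Sylow $2$-subgroup containing $t$ has another involution. Then $t$ commutes with an involution $z\ne t$. Now $z$ normalizes $W$, so it centralizes or inverts some $1\ne v\in W$. The real element $v$ then commutes with one of the involutions $z$ and $zt$, contrary to Lemma \ref{lem:centralizer}.
\end{proof}

Call a normal subgroup $L$ of $G$ \emph{admissible} if it contains no real element of $G$ whose order is a prime in $\sigma(G)$. For such $L$, every prime of $\sigma(G)$ is a vertex of $\GR(G/L)$, and so $\sigma(G)\subseteq\sigma(G/L)$. If $L$ is a maximal admissible subgroup, then every minimal normal subgroup of $G/L$ contains a real element of $G/L$ whose order is a prime in $\sigma(G)$.

\begin{prop}\label{prop:abelian}
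Let $L$ be a maximal admissible subgroup of $G$. Suppose that $L$ is solvable and that $G/L$ has an abelian minimal normal subgroup. Then the primes in $\sigma(G)$ are pairwise adjacent, or a Sylow $2$-subgroup of $G$ has a unique involution. In both cases, every coclique contained in $\sigma(G)$ has at most three vertices.
\end{prop}

\begin{proof}
Put $A=\OO^{2'}(L)$. By Lemma \ref{lem:abelian}, a Sylow $2$-subgroup of $G/L$ has a unique involution. The same holds for $G/A$, because $|L:A|$ is odd. If $A=1$, we are done by Lemma \ref{lem:rankone}.

Assume that $A>1$, and let $U=A/B$ be a chief factor of $G$. Since $A=\OO^{2'}(A)$ is solvable, $U$ is an elementary abelian $2$-group, and hence a module for $G/A$. Let $t$ be an involution of $G/A$ and put $N=\OO_{2'}(G/A)$. As $A$ is admissible, Lemma \ref{lem:rankone} gives $\sigma(G)\subseteq\sigma(G/A)\subseteq\pi_t(N)$.

Suppose that $p,r\in\sigma(G)$ are distinct and non-adjacent. A $t$-invariant Hall $\{p,r\}$-subgroup $H$ of $N$ then satisfies $(\mathrm P)$, and $\pi_t(H)=\{p,r\}$. By Lemma \ref{lem:one}, some $1\ne y\in I(H)$ fixes a nontrivial element of $U$. We may assume that $y$ has prime order, say $p$. Then $y$ lifts to a real element of order $p$ in $G/B$, and this element commutes with an involution of $U$. By Lemmas \ref{lem:centralizer} and \ref{lem:section}, $p$ is adjacent to $2$ in $\GR(G)$, a contradiction.
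\end{proof}

The following is Theorem A.

\begin{thm}\label{th:A}
If $G$ is solvable, then every coclique of $\GR(G)$ containing $2$ has at most four vertices, and $\GR(G)$ has at most four components. If it has more than two, then the Sylow $2$-subgroups of $G$ are cyclic or generalized quaternion.
\end{thm}

\begin{proof}
We may assume that $\sigma(G)\ne\emptyset$. A maximal admissible subgroup $L$ is then proper, so Proposition \ref{prop:abelian} applies. A coclique containing $2$ consists of $2$ and a coclique in $\sigma(G)$, so it has at most four vertices. Choosing $2$ and one vertex from each other component gives the bound on components. If there are at least three components, then $\sigma(G)$ contains two non-adjacent primes, and so a Sylow $2$-subgroup has a unique involution.
\end{proof}

\section{Proofs of Theorems B and C}

We first reduce the problem to simple groups.

\begin{lem}\label{lem:above}
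If $A/B$ is a non-abelian chief factor of $G$, then no prime of $\sigma(G)$ is a vertex of $\GR(G/A)$. In particular, every real element of $G$ whose order is a prime in $\sigma(G)$ lies in $A$.
\end{lem}

\begin{proof}
Put $X=G/B$ and $V=A/B\cong S^n$, with $S$ simple. Let $C$ be the class of involutions of $S$ given by Lemma \ref{lem:FGS}. Then $C\times\dots\times C$ is a conjugacy class of $V$ invariant under $\Aut(V)$. For $z$ in this class we have $X=V\CC_X(z)$, so $G/A$ is a quotient of $\CC_X(z)$. Thus every odd vertex of $\GR(G/A)$ is the order of a real element of $\CC_X(z)$. By Lemma \ref{lem:centralizer} it is adjacent to $2$ in $\GR(X)$, and hence in $\GR(G)$.
\end{proof}

\begin{prop}\label{prop:structure}
Put $\overline G=G/\Sol(G)$. If $\sigma(G)\ne\emptyset$, then one of the following holds.
\begin{enumerate}
\item[$(1)$] The primes in $\sigma(G)$ are pairwise adjacent, or a Sylow $2$-subgroup of $G$ has a unique involution.
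\item[$(2)$] $\overline G$ is almost simple with socle $S$, and $\sigma(G)\subseteq\sigma(\overline G)\subseteq\pi(S)$.
\item[$(3)$] $\overline G$ has a unique minimal normal subgroup, isomorphic to $S\times S$ with $S$ non-abelian simple. Moreover, $\Gamma(S)$ is a subgraph of $\GR(G)$, $\sigma(G)\subseteq\pi(S)$, and no prime of $\sigma(G)$ is a vertex of $\GR(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be a maximal admissible subgroup. Then $L<G$, and $L$ is solvable by Lemma \ref{lem:above}. If $G/L$ has an abelian minimal normal subgroup, then (1) holds by Proposition \ref{prop:abelian}. We may therefore assume that $L=\Sol(G)$, so that $\sigma(G)\subseteq\sigma(\overline G)$.

Let $V=S_1\times\dots\times S_n$ be a minimal normal subgroup of $\overline G$, with each $S_i\cong S$ non-abelian simple. Lemma \ref{lem:above} gives $\sigma(\overline G)\subseteq\pi(S)$. Take a real element $x\in V$ of $\overline G$ of order $p\in\sigma(G)$, and an involution $t\in\overline G$ inverting it. The normal subgroup $\CC_{\overline G}(V)$ centralizes $x$, so it has odd order and is therefore trivial. Hence $V$ is the unique minimal normal subgroup of $\overline G$.

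Write $x=x_1\cdots x_n$ with $x_i\in S_i$ and, say, $x_1\ne1$. Let $y$ be the product of those $x_i$ for which $S_i\in\{S_1,S_1^t\}$. Then $y$ has order $p$ and is inverted by $t$, so its centralizer has odd order. This forces $V=S_1S_1^t$. If $S_1^t=S_1$, then (2) holds.

Otherwise $V=S_1\times S_1^t$. For each $s\in S_1$, the element $s^{-1}s^t$ is inverted by $t$ and has the same order as $s$. So $\Gamma(S)$ is a subgraph of $\GR(\overline G)$. Finally, every real element of $S_1$ centralizes $S_1^t$, which has even order. Thus no vertex of $\GR(S)$ lies in $\sigma(G)$, and (3) holds.
\end{proof}

To deal with case (2), we compare the real prime graph with the ordinary prime graph of the socle.

\begin{lem}\label{lem:cyclic}
Let $G$ be almost simple with socle $S$. Let $\tau$ be the set of primes $p\in\sigma(G)$ such that $S$ has cyclic Sylow $p$-subgroups. Then no prime of $\tau$ is adjacent to $2$ in $\Gamma(S)$. If two primes of $\tau$ are adjacent in $\Gamma(S)$, then they are adjacent in $\GR(G)$.
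\end{lem}

\begin{proof}
Let $p\in\tau$. By Lemma \ref{lem:above}, $S$ contains a real element of $G$ of order $p$. The subgroups of order $p$ in $S$ are conjugate. Hence every element of order $p$ in $S$ is real in $G$ and has a centralizer of odd order in $G$. This proves the first claim.

Let $p,r\in\tau$ be distinct, and let $x\in S$ have order $p$ with $r$ dividing $|\CC_S(x)|$. An involution $t\in G$ inverting $x$ normalizes the odd order group $\CC_S(x)$, and so it normalizes a Sylow $r$-subgroup of that group. This Sylow subgroup is cyclic, so $t$ normalizes its subgroup $\langle y\rangle$ of order $r$. As $|\CC_G(y)|$ is odd, $t$ inverts $y$. Thus $xy$ is real of order $pr$.
\end{proof}

From now on $q$ is a power of the prime $\ell$. For $\varepsilon=\pm1$, the notation $\PSL_n^\varepsilon(q)$ means $\PSL_n(q)$ if $\varepsilon=1$ and $\PSU_n(q)$ if $\varepsilon=-1$. We use $\SL_n^\varepsilon(q)$ and $E_6^\varepsilon(q)$ in the same way. For orders, tori and centralizers in groups of Lie type, see \cite{MT}.

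\begin{lem}\label{lem:defining}
Let $S$ be a simple group of Lie type in odd characteristic $\ell$, not of type $\PSL_2$ or ${}^2G_2$. Then $\ell$ is adjacent to $2$ in $\GR(S)$.
\end{lem}

\begin{proof}
The group $S$ has a section $\PSL_3(q)$, $\PSU_3(q)$ or $\PSp_4(q)$. It is therefore enough to find, in each of $\SL_3(q)$, $\SU_3(q)$ and $\Sp_4(q)$, a real element of order $\ell$ commuting with a non-scalar involution.

In $\SL_3(q)$, the transvection $I+E_{13}$ is inverted by $\diag(1,-1,-1)$. In $\SU_3(q)$, defined by the antidiagonal Hermitian form, take $I+cE_{13}$ with $c^q=-c\ne0$. It is inverted by $\diag(a,a^{q-1},a^{-q})$, where $a^{q+1}=-1$. Both transvections commute with $\diag(-1,1,-1)$.

In $\Sp_4(q)$, take $\left(\begin{smallmatrix}I&B\\0&I\end{smallmatrix}\right)$ with $B=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It is inverted by $\diag(1,-1,1,-1)$ and commutes with $\diag(B,B)$.
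\end{proof}

\begin{lem}\label{lem:noncyclic}
Let $S$ be a non-abelian simple group not isomorphic to $\PSL_n^\varepsilon(q)$ with $n\ge2$, to ${}^2G_2(q)$, or to $\mathrm{He}$. If $p$ is odd and $S$ has non-cyclic Sylow $p$-subgroups, then $p$ is adjacent to $2$ in $\GR(S)$.
\end{lem}

\begin{proof}
We use Lemma \ref{lem:centralizer} throughout. If $S$ is sporadic or the Tits group, then \cite{Atlas} shows that, for every odd $p$ with $p^2$ dividing $|S|$, the class $pA$ is real and has centralizer of even order. If $S=\Alt_n$, then $n\ge7$ and $n\ge2p$, so $n\ge p+4$. A $p$-cycle is then real and commutes with a double transposition. So let $S$ be of Lie type. By Lemma \ref{lem:defining}, we may assume that $p\ne\ell$.

\medskip
(1) \emph{$S=\mathcal G^F/Z$, with $\mathcal G$ as in Lemma \ref{lem:TZ} and $Z=\ZZ(\mathcal G)^F$.}

Here $Z$ is a $2$-group. Since $p$ is odd, $\mathcal G^F$ has a subgroup $E=\langle a,b\rangle\cong C_p\times C_p$. As $\mathcal G$ is simply connected, centralizers of semisimple elements are connected and reductive. A maximal torus $\mathcal T$ of $\CC_{\mathcal G}(a)$ containing $b$ is therefore a maximal torus of $\mathcal G$ containing $E$.

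A root of $\mathcal T$ has cyclic image on $E$, so it is trivial on some $1\ne x\in E$. The derived subgroup $\mathcal D$ of $\CC_{\mathcal G}(x)$ is then a nontrivial $F$-stable semisimple group, and so $\mathcal D^F/\ZZ(\mathcal D)^F$ has even order. Since $Z\cap\mathcal D\le\ZZ(\mathcal D)$, the image of $x$ in $S$ has a centralizer of even order. It is real by Lemma \ref{lem:TZ}.

\medskip
(2) \emph{$S=\mathrm P\Omega_{2n}^\varepsilon(q)$ with $n\ge5$ odd.}

Let $m$ be the least positive integer such that $p$ divides $q^{2m}-1$, and choose $\eta=\pm1$ so that $p$ divides $q^m-\eta$. The $p$-part of $|S|$ is that of $(q^n-\varepsilon)\prod_{i=1}^{n-1}(q^{2i}-1)$. If $m\ge n-1$, then $p$ divides just one of these factors. A Sylow $p$-subgroup then lies in a cyclic subgroup of order $q^m-\eta$ of $\SO_{2m}^\eta(q)$, contrary to the hypothesis. So $m\le n-2$.

In the natural module, choose non-degenerate subspaces $U\le W$, where $U$ has dimension $2m$ and type $\eta$, and $W$ has dimension $2n-2$. Let $x\in\Omega(U)$ have order $p$. As $n-1$ is even, Lemma \ref{lem:TZ} shows that $x$ is real in $\Omega(W)$. Also $x$ centralizes $\Omega(U^\perp)$. This subgroup has even order because $\dim U^\perp\ge4$, and it embeds in $S$.

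\medskip
(3) \emph{$S=E_6^\varepsilon(q)$.}

Let $e$ be the multiplicative order of $\varepsilon q$ modulo $p$. Up to a factor $(3,q-\varepsilon)$, the $\ell'$-part of $|S|$ is the value at $\varepsilon q$ of the product of cyclotomic polynomials
\[
\Phi_1^6\Phi_2^4\Phi_3^3\Phi_4^2\Phi_5\Phi_6^2\Phi_8\Phi_9\Phi_{12}.
\]
If $e\in\{5,8,9,12\}$, then a Sylow $p$-subgroup lies in a cyclic torus of order $\Phi_e(\varepsilon q)$. Hence $e\in\{1,2,3,4,6\}$, and the order $d$ of $q$ modulo $p$ lies in the same set. For these $d$, the subgroup $F_4(q)$ of $S$ contains $C_{\Phi_d(q)}\times C_{\Phi_d(q)}$. By (1), $p$ is adjacent to $2$ in $\GR(F_4(q))$, and so also in $\GR(S)$.
\end{proof}

The groups excluded from Lemma \ref{lem:noncyclic} can be treated directly.

\begin{lem}\label{lem:linear}
Let $G$ be almost simple with socle $S$ isomorphic to $\PSL_n^\varepsilon(q)$, ${}^2G_2(q)$ or $\mathrm{He}$. Then every coclique of $\GR(G)$ contained in $\sigma(G)$ has at most three vertices.
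\end{lem}

\begin{proof}
By Lemma \ref{lem:above}, $\sigma(G)\subseteq\pi(S)$. We cover $\sigma(G)$ by three sets, each consisting of pairwise adjacent primes.

The group $\mathrm{He}$ has a real element of order $6$ by \cite{Atlas}, so in this case $\sigma(G)\subseteq\{5,7,17\}$. If $S=\PSL_2(q)$, then $S$ has real elements of orders $(q\pm1)/(2,q-1)$, and every odd prime of $\pi(S)$ other than $\ell$ divides one of these two numbers. If $S={}^2G_2(q)$ with $q\ge27$, then the subgroup $C_2\times\PSL_2(q)$ shows that no prime of $\sigma(G)$ divides $q^2-1$. The remaining primes are $3$ and the divisors of $q\pm\sqrt{3q}+1$. These two numbers are the orders of cyclic tori, whose elements are real by Lemma \ref{lem:TZ}.

Now let $S=\PSL_n^\varepsilon(q)$ with $n\ge3$, and let $p\in\sigma(G)$. Then $p\ne\ell$ by Lemma \ref{lem:defining}. Let $e=e(p)\le n$ be the order of $\varepsilon q$ modulo $p$. If $2e>n$, then $p$ does not divide $q-\varepsilon$, and a Sylow $p$-subgroup of $\SL_n^\varepsilon(q)$ lies in a cyclic subgroup $T_e\le\SL_e^\varepsilon(q)$ of order $(q^e-\varepsilon^e)/(q-\varepsilon)$. We claim that
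\begin{equation}\label{eq:e}
e\in\{n-1,n\},\qquad\text{or}\qquad e=\lfloor n/2\rfloor\text{ is odd}.
\end{equation}

Put $m=e/2$ if $e$ is even, and $m=e$ if $e$ is odd. Then $p$ divides $q^{2m}-1$, so the subgroup
\[
\SL_2(q^m)\le\Sp_{2m}(q)\le\SL_{2m}^\varepsilon(q)
\]
has a real element of order $p$. If $2m\le n-2$, then this element commutes with a non-scalar involution in the second factor of $\SL_{2m}^\varepsilon(q)\times\SL_2^\varepsilon(q)\le\SL_n^\varepsilon(q)$. This is impossible, so $2m\ge n-1$. This proves \eqref{eq:e} if $e$ is even or $2e\le n$. If $2e>n$, then $p$ is not adjacent to $2$ in $\Gamma(S)$, by Lemma \ref{lem:cyclic}. Since $T_e\times\SL_2^\varepsilon(q)\le\SL_n^\varepsilon(q)$ whenever $e\le n-2$, we obtain $e\ge n-1$. So \eqref{eq:e} holds.

It remains to show that distinct primes $p,r\in\sigma(G)$ with $e(p)=e(r)=e$ are adjacent. If $e\in\{n-1,n\}$, then $2e>n$, and the image of $T_e$ in $S$ has an element of order $pr$. So Lemma \ref{lem:cyclic} applies. If $e=\lfloor n/2\rfloor$ is odd, then $pr$ divides $q^e-\varepsilon$. In this case $\SL_2(q^e)\le\SL_n^\varepsilon(q)$ has a real element of order $pr$. Its image in $S$ has the same order, because $\ZZ(\SL_2(q^e))$ is a $2$-group.
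\end{proof}

We can now bound the cocliques containing $2$ in every finite group.

\begin{thm}\label{th:coclique}
Suppose that $\GR(G)$ has a coclique of size $k\ge5$ containing $2$. Then $G/\Sol(G)$ is almost simple, and the coclique lies in $\pi(S)$, where $S$ is the socle. Moreover, either $S\cong\mathrm J_4$ and $k\le6$, or $k=5$ and $S$ is $E_8(q)$ or $E_7(2^f)$.
\end{thm}

\begin{proof}
Write the coclique as $\{2\}\cup\rho$, where $\rho\subseteq\sigma(G)$ and $|\rho|\ge4$. By Lemma \ref{lem:rankone}, case (1) of Proposition \ref{prop:structure} does not hold.

We use two facts from \cite{Atlas}. The odd primes not adjacent to $2$ in $\Gamma(\mathrm J_4)$ are $23,29,31,37,43$, and the elements of these orders are real. The odd primes not adjacent to $2$ in $\Gamma(\mathbb M)$ are $29,41,59,71$; the elements of order $29$ are real and those of order $59$ are not.

Suppose that case (3) of Proposition \ref{prop:structure} holds. Then $\{2\}\cup\rho$ is a coclique of $\Gamma(S)$, so $S$ is listed in Lemma \ref{lem:VV}. Also, no prime of $\rho$ is a vertex of $\GR(S)$. The facts above exclude $\mathrm J_4$ and $\mathbb M$. For $E_7(q)$ and $E_8(q)$, Lemma \ref{lem:TZ} gives $\rho\subseteq\{\ell\}$, which is also impossible.

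Hence case (2) holds. So $\overline G=G/\Sol(G)$ is almost simple with socle $S$, and $\rho\subseteq\sigma(\overline G)\subseteq\pi(S)$ is a coclique of $\GR(\overline G)$. By Lemmas \ref{lem:linear} and \ref{lem:noncyclic}, $S$ has cyclic Sylow $p$-subgroups for all $p\in\rho$. By Lemma \ref{lem:cyclic}, $\{2\}\cup\rho$ is a coclique of $\Gamma(S)$, and so Lemma \ref{lem:VV} applies. If $S\cong\mathbb M$, then $\overline G=S$ and $59\in\rho$, although $59$ is not a vertex of $\GR(\mathbb M)$. The other possibilities in Lemma \ref{lem:VV} are those in the statement.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\GR(G)$ has $k\ge5$ components. Choose $2$ and one vertex from each other component, and apply Theorem \ref{th:coclique} to this coclique. Since $\mathrm J_4$ has no outer automorphisms, it only remains to exclude $S\cong E_7(2^f)$.

In that group all elements of odd order are real, by Lemma \ref{lem:TZ}. Lemma \ref{lem:centralizer} then gives $\GR(S)=\Gamma(S)$. This is a subgraph of $\GR(G)$ containing the $k$ chosen vertices, so it has at least five components. However, $\Gamma(E_7(2^f))$ has at most three components by \cite{K}.
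\end{proof}

The same argument shows that $\GR(E_8(4))=\Gamma(E_8(4))$, and this graph has five components by \cite{K}. In $\GR(\mathrm J_4)$ the vertices $23,29,31,37,43$ are isolated \cite{Atlas}, so there are six components. Thus both exceptional types in Theorem B occur.

\begin{proof}[Proof of Theorem C]
By hypothesis, $\GR(G)$ has no edges. If it has at least five vertices, then Theorem B gives a section $S$ of $G$ isomorphic to $\mathrm J_4$ or $E_8(q)$. The Sylow $3$-subgroups of $S$ are non-cyclic, so $2$ and $3$ are adjacent in $\GR(S)$ by Lemma \ref{lem:noncyclic}. This contradicts Lemma \ref{lem:section}.

If $G$ is solvable, then every odd prime dividing $|\OO^{2'}(G)|$ is the order of a real element, by \cite[Corollary B]{DMN}. The second assertion therefore follows from the first.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Aschbacher, M. \emph{Finite group theory}. Second edition. Cambridge University Press, Cambridge, 2000.

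\bibitem{BS} Brauer, R.; Suzuki, M. On finite groups of even order whose $2$-Sylow group is a quaternion group. \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{45} (1959), 1757--1759.

\bibitem{Atlas} Conway, J. H.; Curtis, R. T.; Norton, S. P.; Parker, R. A.; Wilson, R. A. \emph{Atlas of finite groups}. Oxford University Press, Eynsham, 1985.

\bibitem{DGN} Dolfi, S.; Gluck, D.; Navarro, G. On the orders of real elements of solvable groups. \emph{Israel J. Math.} \textbf{210} (2015), 1--21.

\bibitem{DMN} Dolfi, S.; Malle, G.; Navarro, G. The finite groups with no real $p$-elements. \emph{Israel J. Math.} \textbf{192} (2012), 831--840.

\bibitem{FGS} Fried, M. D.; Guralnick, R.; Saxl, J. Schur covers and Carlitz's conjecture. \emph{Israel J. Math.} \textbf{82} (1993), 157--225.

\bibitem{G} Giorgi, A. Solvable groups in which every real element has prime power order. \emph{J. Group Theory} (2026), doi:10.1515/jgth-2025-0050; arXiv:2504.07327.

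\bibitem{GNT} Guralnick, R. M.; Navarro, G.; Tiep, P. H. Real class sizes and real character degrees. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{150} (2011), 47--71.

\bibitem{H} Higman, G. Finite groups in which every element has prime power order. \emph{J. London Math. Soc.} \textbf{32} (1957), 335--342.

\bibitem{K} Kondrat'ev, A. S. Prime graph components of finite simple groups. \emph{Math. USSR-Sb.} \textbf{67} (1990), 235--247.

\bibitem{KS} Kurzweil, H.; Stellmacher, B. \emph{The theory of finite groups. An introduction}. Springer, New York, 2004.

\bibitem{L} Lucido, M. S. The diameter of the prime graph of a finite group. \emph{J. Group Theory} \textbf{2} (1999), 157--172.

\bibitem{MT} Malle, G.; Testerman, D. \emph{Linear algebraic groups and finite groups of Lie type}. Cambridge University Press, Cambridge, 2011.

\bibitem{S} Shult, E. E. On groups admitting fixed point free abelian operator groups. \emph{Illinois J. Math.} \textbf{9} (1965), 701--720.

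\bibitem{TZ} Tiep, P. H.; Zalesski, A. E. Real conjugacy classes in algebraic groups and finite groups of Lie type. \emph{J. Group Theory} \textbf{8} (2005), 291--315.

\bibitem{T} Tong-Viet, H. P. Real class sizes. \emph{Israel J. Math.} \textbf{228} (2018), 753--769; arXiv:1803.01717.

\bibitem{V} Vasil'ev, A. V. On connection between the structure of a finite group and the properties of its prime graph. \emph{Siberian Math. J.} \textbf{46} (2005), 396--404.

\bibitem{VV} Vasil'ev, A. V.; Vdovin, E. P. An adjacency criterion for the prime graph of a finite simple group. \emph{Algebra Logic} \textbf{44} (2005), 381--406; arXiv:math/0506294.

\bibitem{VV2} Vasil'ev, A. V.; Vdovin, E. P. Cocliques of maximal size in the prime graph of a finite simple group. \emph{Algebra Logic} \textbf{50} (2011), 291--322; arXiv:0905.1164.

\bibitem{W} Williams, J. S. Prime graph components of finite groups. \emph{J. Algebra} \textbf{69} (1981), 487--513.

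\end{thebibliography}
\end{document}
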